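\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bt}{{\mathbf t}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Closed hyperelliptic plane curves: classification and shapes]{Closed real plane curves of hyperelliptic solutions of focusing MKdV and gauged MKdV equations: classification and attainable shapes}
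\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Matsutani found closed plane curves of the focusing gauged modified Korteweg-de Vries (FGMKdV) equation numerically, on hyperelliptic curves of genus $g=3,5$ with $2g$ branch points on the unit circle.
We prove that real-analytic closed curves of this kind, other than elasticae, exist for every odd $g\ge3$.
We also prove that the $C^1$ limits of the closed curves of all genera are exactly the closed curves whose tangential angle has oscillation at most $2\pi$.
On a second real locus of the same Jacobians the gauge field is constant.
There we classify, for every $g\ge2$, all moduli in this family which give closed curves of the focusing MKdV equation itself: they correspond bijectively to the primitive integer vectors in a cone.
This extends the uniqueness of Euler's figure-eight to every genus.
\end{abstract}

\maketitle

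\noindent{\bf Keywords:}
elastica, figure-eight, modified KdV equation, gauged modified KdV equation, real hyperelliptic solutions, closed curves

\section{Introduction}

Let $Z(s)\in\CC$ be a plane curve with arclength $s$ and tangential angle $\psi$, so that $\partial_sZ=\ee^{\ii\psi}$.
Euler's elasticae are the curves with $\psi_{sss}+\frac12\psi_s^3+a\psi_s=0$ for a constant $a$.
Up to similarity and multiple covering, the closed ones are the circle and a single figure-eight \cite{Euler}.
The parameter of the latter is the unique root $m_*=0.826\ldots$ of $\bK(m)=2\bE(m)$, where $\bK$ and $\bE$ are the complete elliptic integrals.

Elasticae are travelling waves of the focusing modified Korteweg-de Vries (MKdV) equation
\begin{equation}
\psi_t+\tfrac12\psi_s^3+\psi_{sss}=0,
\label{eq:MKdV}
\end{equation}
which describes an isometric motion of plane curves \cite{GP}.
Motivated by the shapes of supercoiled DNA, Matsutani and Previato \cite{MP22} looked for solutions of higher genus among the functions $\psi=-\ii\log\prod_{j=1}^g(b_0-x_j)$ on the Jacobian of a hyperelliptic curve with a branch point $b_0$.
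These functions solve the MKdV equation over $\CC$ \cite{Mat02}.
The real part of the complex equation is called the focusing gauged MKdV (FGMKdV) equation.
It reduces to (\ref{eq:MKdV}) under the conditions CI--CIII of \cite{MP22}: the product has constant modulus, the flow directions are real, and the gauge field is constant.

The papers \cite{M3,Mg,MN} work with the following curves, where $\xi=x-b_0$:
\begin{equation}
X:\ y^2=-\xi R(\xi),\qquad
R(\xi)=\prod_{a=1}^g(\xi^2-2\xi\cos2\theta_a+1).
\label{eq:X}
\end{equation}
Here $\theta_a=\arcsin(1/k_a)$ and $k_1>\dots>k_g>1$.
We call $k=(k_1,\dots,k_g)$ the modulus.
By keeping the points $\xi_j$ on the unit circle and tuning the parameters numerically, Matsutani drew closed curves of the FGMKdV equation for $g=3$ \cite{M3} and $g=5$ \cite{Mg}.
His latest paper \cite{MN} reports that those examples solve the equation only piecewise.
It computes new ones, matching the position and the tangent at the two ends by least squares.
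These results are numerical.
Two further problems are posed in \cite[Section 6]{M3}: to describe the moduli of the closed curves, and to reach a constant gauge field, for which it is suggested that $g>3$ may be needed.

\bigskip

In this paper \emph{closed} means that $Z(s+\ell)=Z(s)$ for all $s$ and some $\ell>0$, so our closed curves are real-analytic everywhere.
We prove three results on the family (\ref{eq:X}).

First, we determine all moduli which give closed curves of (\ref{eq:MKdV}) itself.
There is exactly one for each primitive integer vector in a cone $\cC_g\subset\RR^g_{>0}$, and there are no others (Theorem \ref{th:class}).
The curves stay closed for all time.
In particular, genus three suffices for a constant gauge field.

Second, the differential equation integrated in \cite{M3,Mg,MN} has closed solutions other than elasticae for every odd $g\ge3$ (Theorem \ref{th:odd}).

Third, we determine the shapes which this construction can produce as the genus varies.
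A closed curve is a $C^1$ limit of closed FGMKdV curves if and only if its tangential angle has oscillation at most $2\pi$ (Theorem \ref{th:shape}).
It follows that there are figure-eights with a single double point in every large genus.

\bigskip

Real quasi-periodic solutions of (\ref{eq:MKdV}) of any genus are known; see \cite{GH,Ber}.
Spectral conditions for a finite-gap curve to close are due to Grinevich and Schmidt \cite{GS97} and to Calini and Ivey \cite{CI05}.
Calini and Ivey solved these conditions near multiply covered circles in $\RR^3$ \cite{CI07}, and Klein and Kilian proved that closed finite-gap plane curves are dense among all closed plane curves \cite{KK}.
In those existence results the branch points are free to move.
They do not apply to the $g$-parameter family (\ref{eq:X}), they give no uniqueness, and they do not concern the gauged equation.

Our proofs use the symmetry $\xi\mapsto1/\xi$ to replace $X$ by two finite-gap Hill spectra, in the spirit of the reductions in \cite{BBEIM}.
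The two spectra are complementary in an interval, and this makes their joint frequency map a global diffeomorphism.
We borrow the quasimomentum from \cite{MO}, the computation of isoperiodic variations from \cite{GS95}, and the argument for a logarithmic bound from \cite{CS}.
The idea behind Theorem \ref{th:shape} is that a soliton shifts the phase of a periodic background \cite{KM}, so that many weak solitons can draw a prescribed function.
The curve is then closed by a topological argument, as in \cite{Gluck}.

Section 2 sets up the complex solutions.
Section 3 studies the periods of $X$ in the angle expression.
Section 4 classifies the moduli of the closed MKdV curves, Section 5 treats the gauged equation, and Section 6 discusses the scope of the results.

\section{Hyperelliptic solutions of the focusing MKdV equation over $\CC$}

Let $g\ge2$, and write $R=\xi^{2g}+r\xi^{2g-1}+\dots+1$.
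Let $\cU$ be the set of triples of polynomials $(U,W,V)$ in $\xi$ with $U,W$ monic of degree $g$, $\deg V<g$, and
$$
UW+\xi V^2=R .
$$
To a triple we attach the divisor $\sum_j(\xi_j,y_j)$, where the $\xi_j$ are the roots of $U$ and $y_j=\ii\xi_jV(\xi_j)$.
By \cite[Chapter IIIa, \S\S1--2]{Mum}, the Abel-Jacobi map identifies the complement of the theta divisor in the Jacobian $J_X$ with the set of pairs $(U,\widetilde V)$ such that $U$ is monic of degree $g$, $\deg\widetilde V<g$, and $U$ divides $\widetilde V^2+\xi R$.
Putting $\widetilde V\equiv\ii\xi V$ modulo $U$, we identify $\cU$ with the open subset where $U(0)\ne0$.
Matsutani's function $\psi$ is given by
$$
\ee^{\ii\psi}=U(0)=1/W(0).
$$

Define vector fields $\partial_1,\dots,\partial_g$ through $\partial^z=\sum_mz^{g-m}\partial_m$ by
\begin{equation}
\begin{gathered}
\partial^zU=\ii\,\frac{zV(z)U(\xi)-\xi V(\xi)U(z)}{z-\xi},\qquad
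\partial^zW=-\ii\,\frac{zV(z)W(\xi)-\xi V(\xi)W(z)}{z-\xi},\\
\partial^zV=\frac{U(\xi)W(z)-W(\xi)U(z)}{2\ii(z-\xi)}.
\end{gathered}
\label{eq:fields}
\end{equation}
The next two statements are standard \cite{Mum,Mat02,GH}; we include the proofs to fix the constants.

\begin{lemma}\label{lm:lin}
The fields $\partial_m$ are tangent to $\cU$, and
\begin{equation}
\sum_j\frac{\xi_j^{\,g-n}\,\partial_m\xi_j}{y_j}=\delta_{mn}\qquad(1\le m,n\le g).
\label{eq:lin}
\end{equation}
Thus they form a basis of the translation invariant vector fields of $J_X$.
\end{lemma}

\begin{proof}
Substitution gives $\partial^z(UW+\xi V^2)=0$.
At a simple root of $U$, (\ref{eq:fields}) gives $\partial^z\xi_j=y_jU(z)/((z-\xi_j)U'(\xi_j))$.
Lagrange interpolation now yields (\ref{eq:lin}) on a dense set, and hence everywhere.
\end{proof}

In the coordinates of \cite{M3} we have $\partial_{u_g}=2\partial_1$.

\begin{proposition}\label{pr:C}
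We have
\begin{equation}
\Bigl(\partial_2-\frac r2\partial_1\Bigr)\psi+\frac12(\partial_1\psi)^3+\partial_1^3\psi=0,
\qquad \partial_1\partial_g\psi=\sin\psi .
\label{eq:C}
\end{equation}
Let $P=(U+W)/2$ and $\kappa=\partial_1\psi$.
Then $U=P+\ii\partial_1V$ and $W=P-\ii\partial_1V$, and the coefficients of $P$ and $V$ are real polynomials in $\kappa,\partial_1\kappa,\partial_1^2\kappa,\dots$ which depend only on $R$.
\end{proposition}

\begin{proof}
Write $P=\sum P_m\xi^m$ and $V=\sum V_m\xi^m$.
Setting $\xi=0$ in (\ref{eq:fields}) gives $\partial_m\psi=V_{g-m}$.
The leading coefficients in $z$ give $\partial_1V=(U-W)/2\ii$ and $\partial_1^2V=\kappa P-\xi V$.
Hence
$$
P^2+(\partial_1V)^2+\xi V^2=R,\qquad V_{m-1}=\kappa P_m-\partial_1^2V_m .
$$
Start from $P_g=1$ and $V_{g-1}=\kappa$.
The coefficient of $\xi^{g+m}$ in the first identity determines $P_m$ from the $P_i$ with $i>m$ and the $V_i$ with $i\ge m$.
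The second identity then determines $V_{m-1}$.
This proves the last assertion.
The first step gives $P_{g-1}=(r-\kappa^2)/2$ and thus the first equation in (\ref{eq:C}).
The second equation is $\partial_1V(0)=(U(0)-W(0))/2\ii$.
\end{proof}

\section{Hyperelliptic curves in angle expression and their frequencies}

Put $\theta_0=-\theta_1$ and $\theta_{2g+1-a}=\pi-\theta_a$ for $1\le a\le g$.
Let $J_a=[\theta_a,\theta_{a+1}]$ for $0\le a<2g$, so that $J_{2g-a}=\pi-J_a$ for $a\ge1$.
The angle expression of $X$ is $\xi=\ee^{2\ii\varphi}$, $y=\ii2^g\ee^{\ii(g+1)\varphi}K$, where
$$
K^2=F(\varphi):=\prod_{a=1}^g(\sin^2\theta_a-\sin^2\varphi)=\prod_{a=1}^{2g}\sin(\theta_a-\varphi).
$$
The sign of $F$ in the interior of $J_a$ is $(-1)^a$, and
\begin{equation}
\frac{\xi^{g-n}d\xi}{y}=2^{1-g}\ee^{\ii(g+1-2n)\varphi}\frac{d\varphi}K .
\label{eq:forms}
\end{equation}
Let $\cT$ be the real span of $\cos n\varphi$ and $\sin n\varphi$ for $n=g-1,g-3,\dots\ge0$.
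It has dimension $g$, and a nonzero $T\in\cT$ has at most $g-1$ zeros modulo $\pi$.
We write $T^+$ for the coefficient of $\ee^{\ii(g-1)\varphi}$ in $T$.
Let $\gamma_a$ be the cycle of $X$ over $J_a$, oriented so that
$$
\oint_{\gamma_a}\frac{T\,d\varphi}K=2(-\ii)^a\int_{J_a}\frac{T\,d\varphi}{\sqrt{|F|}} .
$$

\begin{lemma}\label{lm:basis}
The periods over $\gamma_0,\gamma_2,\dots,\gamma_{2g-2}$ form a basis of the dual space $\cT^*$.
The cycles $\gamma_0,\dots,\gamma_{2g-1}$ form a basis of $H_1(X,\QQ)$.
\end{lemma}

\begin{proof}
If all $g$ even periods of $T$ vanish, then $T$ has $g$ zeros, so $T=0$.
The same holds for the odd periods.
The even periods are real and the odd ones are imaginary, so the $2g$ cycles are independent.
\end{proof}

Next we recall the quasimomentum of a set $E=[e_0,e_1]\cup\dots\cup[e_{2h},\infty)$ with $e_0<\dots<e_{2h}$.
Let $R_E=\prod(\lambda-e_i)$.
There is a unique monic polynomial $Q_E$ of degree $h$ such that $Q_E/\sqrt{|R_E|}$ has integral zero over each of the $h$ gaps, and it has one zero in each gap.
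On the closed upper half plane put
$$
p_E(\lambda)=\int_{e_0}^\lambda\frac{Q_E\,d\lambda}{2\sqrt{R_E}}
=\sqrt\lambda-\frac{\mu(E)}{2\sqrt\lambda}+O(\lambda^{-3/2}).
$$
Here $\mu(E)$ is $\sum e_i$ minus twice the sum of the zeros of $Q_E$.
The function $p_E$ is real and increasing on $E$.
Its real part vanishes on $(-\infty,e_0]$ and is constant on each gap.

\begin{lemma}\label{lm:Hill}
\begin{enumerate}
\item Let $h\ge1$. Number the gaps $G_0,\dots,G_{h-1}$ from the right, and put
$$
\Lambda_E(q)=\frac1\pi\sum_i(-1)^i\int_{G_i}\frac{q\,\Re p_E}{\sqrt{|R_E|}}\,d\lambda .
$$
Then $\Lambda_E(\lambda^n)=0$ for $0\le n<h-1$, $\Lambda_E(\lambda^{h-1})=1$, and $\Lambda_E(\lambda^h)=\frac12(\sum e_i-\mu(E))$.
\item If $E\subset\widetilde E$, then $\mu(E)\ge\mu(\widetilde E)$, and $p_E'\ge p_{\widetilde E}'$ in the interior of $E$.
\item If $[c,\infty)\subset E\subset[0,\infty)$ and $I\subset E\cap[0,c]$ is an interval of length $d$, then $\int_Idp_E\le2\pi\sqrt c/\log(3c/d)$.
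\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $p_E/\sqrt{R_E}$ is real on the real axis outside the gaps.
Its imaginary part on $G_i$ is $-(-1)^i\Re p_E/\sqrt{|R_E|}$.
By Cauchy's formula its value at $z$ is $\Lambda_E(1/(z-\lambda))$.
Now compare the expansions at $z=\infty$.

(2) Extend $\Omega_E=\Im p_E$ to $\CC$ by $\Omega_E(\bar\lambda)=\Omega_E(\lambda)$.
It is harmonic off $E$, vanishes on $E$, and equals $|\Im\sqrt\lambda|+o(1)$ at infinity.
The maximum principle gives first $\Omega_E\ge0$ and then $\Omega_E\ge\Omega_{\widetilde E}$.
Compare the expansions at $-\infty$ and the normal derivatives on $E$.

(3) Cauchy's formula gives $-\ii p_E'(z)=\frac1\pi\int_E(z-\lambda)^{-1}dp_E(\lambda)$.
For $\lambda_0\in I$ it follows that
$$
\Omega_E(-3c)=\frac1\pi\int_E\log\frac{\lambda+3c}{|\lambda-\lambda_0|}\,dp_E\ge\frac1\pi\log\frac{3c}d\int_Idp_E ,
$$
because the integrand is nonnegative.
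Finally, $\Omega_E(-3c)\le\Omega_{[c,\infty)}(-3c)=2\sqrt c$.
\end{proof}

For $d=(d_0,\dots,d_g)\in\RR_{>0}^{g+1}$ put $c_a=d_a+\dots+d_g$, $c_{g+1}=0$ and $I_a=[c_{a+1},c_a]$.
We consider the two sets
$$
E_\nu=[c_0,\infty)\cup\bigcup_{a\equiv\nu\ (2)}I_a\qquad(\nu=0,1),
$$
and write $p_\nu,Q_\nu,R_\nu$ for their data.
The set $E_0$ has $\lfloor g/2\rfloor$ gaps and $E_1$ has $\lceil g/2\rceil$ gaps.
Define the \emph{frequencies} $\omega_a$ and the \emph{defect} $D$ by
$$
\omega_a=\int_{I_a}dp_\nu\quad(\nu\equiv a,\ 0\le a\le g),\qquad D=\mu(E_1)-\mu(E_0).
$$
They are homogeneous in $d$, of degrees $1/2$ and $1$ respectively.
These definitions make sense for all $g\ge0$.
Lemma \ref{lm:Hill} (2) with $\widetilde E=[0,\infty)$ and Lemma \ref{lm:Hill} (3) give
\begin{equation}
\sqrt{c_a}-\sqrt{c_{a+1}}\le\omega_a\le\frac{2\pi\sqrt{c_0}}{\log(3c_0/d_a)} .
\label{eq:bounds}
\end{equation}

To $X$ we attach $c_0=1$ and $c_a=\cos^2\theta_a$ for $1\le a\le g$.
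In this way the moduli correspond bijectively to the rays in $\RR_{>0}^{g+1}$.
Put
$$
N_a=\omega_{a+1}+\omega_{a+3}+\cdots\quad(0\le a<g),\qquad N_g=0,\qquad N_{2g-a}=-N_a\quad(0<a<g),
$$
where the sum runs over the indices up to $g$.

\begin{proposition}\label{pr:cycle}
The real cycle $\gamma_*=\frac1{2\pi}\sum_{a=0}^{2g-1}N_a\gamma_a$ satisfies
$$
\oint_{\gamma_*}\frac{\xi^nd\xi}y=
\begin{cases}1&(n=g-1),\\0&(0\le n\le g-2),\\-D&(n=-1).\end{cases}
$$
\end{proposition}

\begin{proof}
Let $T$ be a trigonometric polynomial with $T(\varphi+\pi)=(-1)^{g-1}T(\varphi)$.
Then $\oint_{\gamma_*}T\,d\varphi/K=C(T)-\ii S(T)$, where $C$ and $S$ are the sums of
$$
\frac{(-1)^{\lfloor a/2\rfloor}N_a}\pi\int_{J_a}\frac{T\,d\varphi}{\sqrt{|F|}}
$$
over even and odd $a$ respectively.
The term with index $2g-a$ equals $(-1)^a$ times the term with index $a$ for $T(-\varphi)$, and $J_0=-J_0$.
So $C$ vanishes on odd $T$, and $S$ vanishes on even $T$.
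In the other two cases the sum is twice its part over $[0,\pi/2]$.

Substitute $\lambda=\cos^2\varphi$, so that $F=\prod_{a=1}^g(\lambda-c_a)$.
Write an even $T$ as $q(\lambda)$ or $q(\lambda)\cos\varphi$, and an odd $T$ as $q(\lambda)\sin\varphi\cos\varphi$ or $q(\lambda)\sin\varphi$, according as $g$ is odd or even.
For $a<g$ the interval $I_a$ is a gap of the set $E_\nu$ with $\nu\not\equiv a$, and $\Re p_\nu=N_a$ on it.
Hence $C(T)=\Lambda_{E_1}(q)$ for even $T$, and $S(T)=\Lambda_{E_0}(q)$ for odd $T$.

By Lemma \ref{lm:Hill} (1), $C(\cos n\varphi)$ and $S(\sin n\varphi)$ both vanish for $0\le n<g-1$, and both equal $2^{g-2}$ for $n=g-1$.
Further,
\begin{align*}
\cos(g+1)\varphi&=2^g\bigl(\cos^{g+1}\varphi-\tfrac{g+1}4\cos^{g-1}\varphi+\cdots\bigr),\\
\sin(g+1)\varphi&=2^g\sin\varphi\,\bigl(\cos^{g}\varphi-\tfrac{g-1}4\cos^{g-2}\varphi+\cdots\bigr).
\end{align*}
The sum of the roots of $R_1$ exceeds that of $R_0$ by $c_0=1$.
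Therefore
$$
C(\cos(g+1)\varphi)-S(\sin(g+1)\varphi)=2^g\Bigl(\frac{1-D}2-\frac12\Bigr)=-2^{g-1}D .
$$
The proposition follows from (\ref{eq:forms}).
\end{proof}

The following proposition is the key to the classification.

\begin{proposition}\label{pr:diffeo}
The map $d\mapsto(\omega_0,\dots,\omega_g)$ is a diffeomorphism of $\RR_{>0}^{g+1}$.
Write $D=D_g(\omega_0,\dots,\omega_g)$.
Then $D_0=\omega_0^2$, and for $g\ge1$ the following hold.
\begin{enumerate}
\item $\partial D_g/\partial\omega_0>0$.
\item $D_g(\omega_0,\dots,\omega_g)\to-D_{g-1}(\omega_1,\dots,\omega_g)$ as $\omega_0\to0$.
\item If $\omega_0\ge3(\omega_1+\dots+\omega_g)$, then $d_0/c_0\ge9/10$ and $D_g>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $g=0$ we have $\omega_0=\sqrt{d_0}$ and $D=d_0$.
Let $g\ge1$.
Consider an infinitesimal variation of $d$, denoted by a dot, with $\dot\omega_1=\dots=\dot\omega_g=0$.
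Then the values of $p_\nu$ at the roots of $R_\nu$ are stationary.
Take the variation $\dot p_\nu$ at fixed $\lambda$.
The function $S_\nu=-2\sqrt{R_\nu}\,\dot p_\nu$ is real on the real axis and bounded near the roots, so it is entire.
The expansion at infinity shows that it is a polynomial with $\deg S_\nu\le\deg Q_\nu$.

The rational function $f_\nu=S_\nu/Q_\nu=-\dot p_\nu/p_\nu'$ satisfies $f_\nu(\infty)=\dot\mu(E_\nu)$.
Near a root $e$ of $R_\nu$, $p_\nu-p_\nu(e)$ is $\sqrt{\lambda-e}$ times a nonvanishing holomorphic function, so $f_\nu(e)=\dot e$.
The numbers $c_1,\dots,c_g$ are roots of both $R_0$ and $R_1$, and $\deg Q_0Q_1=g$.
Hence
\begin{equation}
f_1-f_0=\dot D\,\frac{\prod_{a=1}^g(\lambda-c_a)}{Q_0Q_1}.
\label{eq:key}
\end{equation}
Since $c_0$ is a root of $R_1$,
$$
\dot\omega_0=\dot p_0(c_0)+p_0'(c_0)\dot c_0=p_0'(c_0)\,(f_1-f_0)(c_0).
$$
By (\ref{eq:key}) this is a positive multiple of $\dot D$.

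Suppose that also $\dot\omega_0=0$.
Then $f_0=f_1$.
The zeros of $Q_0$ lie inside odd intervals $I_a$ and those of $Q_1$ inside even ones, so this function has no poles and is constant.
The point $c_{g+1}=0$ is a stationary root of $R_0$ or $R_1$, so the constant is zero and $\dot d=0$.
Thus the map is a local diffeomorphism.

If $\omega$ stays in a compact subset of $\RR_{>0}^{g+1}$, then (\ref{eq:bounds}) bounds $c_0$ from above and below, and then each $d_a$ from below.
So the map is proper.
It is therefore a covering of a simply connected space, and hence a diffeomorphism.
The computation of $\dot\omega_0$ above proves (1).

For (2), the inequalities (\ref{eq:bounds}) show that $d_0\to0$ while $(d_1,\dots,d_g)$ stays in a compact subset of $\RR^g_{>0}$.
The polynomials $Q_\nu$, and with them $\mu(E_\nu)$ and the $\omega_a$, are continuous up to $d_0=0$.
Indeed, the substitution $\lambda=c_1+d_0\sin^2\tau$ shows that the condition on the closing gap $I_0$ tends to $Q_1(c_1)=0$, and the limiting linear system is still uniquely solvable.
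At $d_0=0$ the sets $E_0,E_1$ are those of $(d_1,\dots,d_g)$ with their labels exchanged.
This proves (2).

For (3), compare $E_0$ with its subset $[c_1,\infty)$.
This gives $\omega_0\le\sqrt{d_0}$ and $\mu(E_0)\le c_1$.
Since $\omega_1+\dots+\omega_g\ge\sqrt{c_1}$, we get $m:=d_0/c_0\ge9/10$.
Now compare $E_1$ with $\widetilde E=[0,c_1]\cup[c_0,\infty)$.
The substitution $\lambda=c_0(1-m\sin^2\tau)$ shows that the zero of $Q_{\widetilde E}$ is $c_0\bE(m)/\bK(m)$.
Therefore
\begin{equation}
D\ge\mu(\widetilde E)-c_1=c_0\bigl(1-2\bE(m)/\bK(m)\bigr).
\label{eq:Euler}
\end{equation}
This is positive, because $\bE/\bK$ is decreasing and $m>m_*$.
\end{proof}

\section{Closed curves of the focusing MKdV equation over $\RR$}

Let $\cU_\RR\subset\cU$ consist of the triples for which $V$ has real coefficients and the coefficients of $W$ are conjugate to those of $U$.
On this locus $\prod|\xi_j|=1$, but the individual $\xi_j$ may leave the unit circle.
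In this section $\partial_s=\partial_1$ and $\partial_t=\partial_2-\frac r2\partial_1$.

\begin{lemma}\label{lm:real}
The set $\cU_\RR$ is nonempty, and each of its points generates a real solution $\psi$ of (\ref{eq:MKdV}) on $\RR^2$.
Conversely, every real $s$-orbit in $\cU$ along which $|U(0)|$ is constant lies in $\cU_\RR$.
Along any $s$-orbit the functions $\partial_1\kappa,\dots,\partial_g\kappa$ are linearly independent.
\end{lemma}

\begin{proof}
The set contains the triple with $V=0$ and $U=\prod_{a=1}^g(\xi-\ee^{2\ii\theta_a})$.
It is compact, because $|U(\xi)|^2+\xi V(\xi)^2=R(\xi)$ for $\xi>0$.
By (\ref{eq:fields}) it is invariant under the real flows of all $\partial_m$.
Since $|U(0)|=1$ on it, $\psi$ is real, and (\ref{eq:C}) is (\ref{eq:MKdV}).

If $|U(0)|$ is constant along an orbit, then $\kappa$ is real.
By Proposition \ref{pr:C}, $P$ and $V$ are then real as well.

Finally, suppose that a constant combination of the $\partial_m$ annihilates $\kappa$ along an orbit.
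It commutes with $\partial_1$, so by Proposition \ref{pr:C} it annihilates $(U,W,V)$.
Hence it is zero.
\end{proof}

Thus $\cU_\RR$ gives all solutions with real flow directions which satisfy CI--CIII.
Imaginary directions reduce to real ones by $\xi\mapsto-\xi$, which preserves the family (\ref{eq:X}).
The last assertion of the lemma says that these solutions satisfy no stationary MKdV equation of lower genus.
In particular, they are not elasticae.

\begin{proposition}\label{pr:closed}
The curve $Z=\int\ee^{\ii\psi}ds$ of an orbit in $\cU_\RR$ is closed if and only if $\omega_1,\dots,\omega_g$ have rational ratios and $D=0$.
In that case all orbits give closed curves with a common period.
\end{proposition}

\begin{proof}
If $Z$ has period $\ell$, then so does $\kappa$, and so does the orbit by Proposition \ref{pr:C}.
A real homology class is determined by its holomorphic periods.
So, by Lemma \ref{lm:lin} and Proposition \ref{pr:cycle}, an orbit has period $\ell$ if and only if $\ell\gamma_*\in H_1(X,\ZZ)$.
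By Lemma \ref{lm:basis}, such an $\ell$ exists exactly when the $N_a$ are commensurate.
This is the same as $\omega_1,\dots,\omega_g$ having rational ratios.

In this case the divisor traces a cycle in the class $\ell\gamma_*$ during one period.
The form $d\xi/(\xi y)$ has no residues, and its sum over the divisor is a holomorphic form on $\cU$.
Its value on $\partial_1$ is
$$
\sum_j\frac1{\xi_jU'(\xi_j)}=-\frac1{U(0)}=-\ee^{-\ii\psi}.
$$
Integrating over a period and taking complex conjugates, we get $Z(s+\ell)-Z(s)=\ell D$ from Proposition \ref{pr:cycle}.
\end{proof}

Define the open cone
$$
\cC_g=\{n\in\RR^g_{>0}\ |\ D_{g-1}(n_1,\dots,n_g)>0\}.
$$

\begin{theorem}\label{th:class}
Let $g\ge2$.
\begin{enumerate}
\item The moduli $k_1>\dots>k_g>1$ for which the real solutions of the focusing MKdV equation in Lemma \ref{lm:real} give closed curves correspond bijectively to the primitive integer vectors $n\in\cC_g$.
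The correspondence is $\omega_1:\dots:\omega_g=n_1:\dots:n_g$.
For these moduli the curves are closed for every initial point in $\cU_\RR$ and every time $t$.
\item We have $\cC_g=\{n\in\RR^g_{>0}\ |\ n_1>\rho_g(n_2,\dots,n_g)\}$, where $0\le\rho_g<3(n_2+\dots+n_g)$.
The threshold $\rho_g$ vanishes exactly where $D_{g-2}(n_2,\dots,n_g)\le0$.
\item The moduli in \textup{(1)} form a countable dense subset of the set $\{D=0\}$, which is a smooth hypersurface diffeomorphic to $\cC_g/\RR_{>0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $n\in\RR^g_{>0}$.
By homogeneity and Proposition \ref{pr:diffeo}, the moduli with $(\omega_1,\dots,\omega_g)$ proportional to $n$ correspond bijectively to the vectors $(\omega_0,n)$ with $\omega_0>0$.
The function $\omega_0\mapsto D_g(\omega_0,n)$ has positive derivative, starts from $-D_{g-1}(n)$, and is eventually positive.
It therefore has exactly one zero if $n\in\cC_g$, and none otherwise.
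With Proposition \ref{pr:closed} this proves (1).

The same argument shows that $\{D_g=0\}$ is the graph of a smooth function on $\cC_g$.
Rational rays are dense in $\cC_g$, so (3) follows.
Part (2) is Proposition \ref{pr:diffeo} for $g-1$.
\end{proof}

\begin{remark}
For $g=1$ there is equality in (\ref{eq:Euler}), so $D_1=0$ is Euler's condition $\bK=2\bE$.
In this case $\omega_0=\sqrt{d_0}$, and $\omega_1=\pi\sqrt{c_0}/(2\bK(m))$ by Lemma \ref{lm:Hill} (1).
Put
$$
\rho_*=\frac2\pi\sqrt{m_*}\,\bK(m_*)=1.34\ldots.
$$
The moduli of the closed curves of genus two then correspond to the rational numbers $n_1/n_2>\rho_*$.
In genus three every primitive positive vector with $n_2\le\rho_*n_3$ occurs, whatever $n_1$ is; the simplest is $(1,1,1)$.
In genus $g$ the vector $(3g-3,1,\dots,1)$ always occurs.
\end{remark}

\section{Closed curves of the gauged MKdV equation}

We now turn to the real locus of \cite{M3}.
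It is the torus $\TT=\gamma_0\times\gamma_2\times\dots\times\gamma_{2g-2}\subset\cU$, whose points are $(\varphi_j,K_j)_{0\le j<g}$ with $\varphi_j\in J_{2j}$ and $K_j$ real.
We call the $\gamma_{2j}$ the ovals.
Put
$$
\Psi=2\sum_j\varphi_j-(g-1)\pi ,
$$
so that $\ee^{\ii\Psi}=-\ee^{\ii\psi}$.
The midpoints of the $J_{2j}$ add up to $(g-1)\pi/2$.
Hence
\begin{equation}
|\Psi|\le\sum_j|J_{2j}|<\pi .
\label{eq:range}
\end{equation}

In this section $\partial_s=\partial_1+\partial_g$, $\partial_\sigma=\ii(\partial_1-\partial_g)$ and $\partial_t=\partial_2+\partial_{g-1}$.
By (\ref{eq:lin}) and (\ref{eq:forms}),
\begin{equation}
\sum_jT(\varphi_j)\frac{\partial_s\varphi_j}{K_j}=2^g\Re T^+\qquad(T\in\cT).
\label{eq:Abel}
\end{equation}
The corresponding sums for all the fields $\partial_m+\partial_{g+1-m}$ and $\ii(\partial_m-\partial_{g+1-m})$ are real as well.
Evaluation at the points $\varphi_j$ is an isomorphism $\cT\to\RR^g$, and $d\varphi/K$ is a nonvanishing real-analytic form on each oval.
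So these fields are tangent to $\TT$.
Trigonometric Lagrange interpolation solves (\ref{eq:Abel}) as
\begin{equation}
\partial_s\varphi_j=\frac{2K_j\cos(\Psi/2-\varphi_j)}{\prod_{i\ne j}\sin(\varphi_i-\varphi_j)} .
\label{eq:ODE}
\end{equation}
For odd $g$ this is the system of \cite[Section 4]{M3} and \cite[(2.17)]{MN}, up to the signs of the $K_j$ and shifts of the $\varphi_j$ by $\pi$.
For even $g$ we keep the arcs on which $K$ is real; the arcs listed in \cite{Mg} for even $g$ are the complementary ones.

The real part of the first equation in (\ref{eq:C}) is the FGMKdV equation
$$
\Psi_t-\Bigl(\frac r2+\frac38\Psi_\sigma^2\Bigr)\Psi_s+\frac18\Psi_s^3+\frac14(\Psi_{sss}-3\Psi_{s\sigma\sigma})=0,
$$
in the form of \cite[(2.18)]{MN}, up to adding a multiple of $\partial_s$ to $\partial_t$.
The second equation becomes $\Psi_{ss}+\Psi_{\sigma\sigma}+4\sin\Psi=0$.
An \emph{FGMKdV curve} of genus $g$ is the curve $Z=\int\ee^{\ii\Psi}ds$ of an orbit of (\ref{eq:ODE}) in $\TT$.

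\begin{lemma}\label{lm:wind}
The Abel map from the universal cover of $\TT$ to $\cT^*$ is a diffeomorphism.
In the basis of $\cT^*$ given by the ovals, the flow (\ref{eq:ODE}) has the constant velocity $(N_{2j}/\pi)_j$.
In particular, if all $m_j=\ell N_{2j}/\pi$ are integers, then every orbit has period $\ell$, and its $j$-th point goes $m_j$ times around $\gamma_{2j}$ in that time.
\end{lemma}

\begin{proof}
The Abel map is a local diffeomorphism.
By Lemma \ref{lm:basis} it descends to a covering of tori which is an isomorphism on fundamental groups, so it is a diffeomorphism.
By Proposition \ref{pr:cycle}, $\oint_{\gamma_*}T\,d\varphi/K=2^{g-1}T^+$ for $T\in\cT$.
Take real parts and compare with (\ref{eq:Abel}).
\end{proof}

\begin{theorem}\label{th:odd}
Let $g\ge3$ be odd.
For all sufficiently small positive $\varepsilon_2,\varepsilon_4,\dots,\varepsilon_{g-1}$ there is a modulus with $\omega_a/\omega_g=\varepsilon_a$ $(a=2,4,\dots,g-1)$ which carries a closed FGMKdV curve that is not an elastica.
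\end{theorem}

\begin{proof}
Let $\varepsilon=\max\varepsilon_a\le1$.
By Proposition \ref{pr:diffeo} we may prescribe $\omega_g=1$, $\omega_a=2$ for odd $a<g$, and $\omega_a=\varepsilon_a$ for even $a\ge2$, and let $\omega_0$ run through $[\varepsilon,6g]$.
Rescaling $d$ by $1/c_0$ gives a continuous path of moduli.
Along it Lemma \ref{lm:wind} holds with $\ell=\pi\sqrt{c_0}$ and $m_j=g-2j$.

Start with every $\varphi_j$ at the right end of $J_{2j}$.
All $m_j$ are odd, so by Lemma \ref{lm:wind} every $\varphi_j$ is at the left end when $s=\ell/2$.
The reflection $(\varphi,K)\mapsto(-\varphi\bmod\pi,-K)$ preserves (\ref{eq:Abel}), exchanges these two configurations, and changes the sign of $\Psi$.
Hence $\Psi(s+\ell/2)=-\Psi(s)$, and $\int_0^\ell\sin\Psi\,ds=0$.

By (\ref{eq:bounds}), $c_0$ and the $d_a$ with odd $a$ lie between positive constants independent of $\varepsilon$ and $\omega_0$.
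Also $|J_{2j}|\to0$ for $j\ge1$ as $\varepsilon\to0$, uniformly in $\omega_0$.
At $\omega_0=\varepsilon$ the arc $J_0$ is short too, so $\int_0^\ell\cos\Psi\,ds>0$ by (\ref{eq:range}).

At $\omega_0=6g$ we have $\sin^2\theta_1\ge9/10$ by Proposition \ref{pr:diffeo} (3).
As $\varepsilon\to0$, we have $\Psi=2\varphi_0+o(1)$, and (\ref{eq:ODE}) gives
$$
|\partial_s\varphi_0|=(2+o(1))\sqrt{\sin^2\theta_1-\sin^2\varphi_0}.
$$
The mean of $\cos\Psi$ over a period is therefore $2\bE/\bK-1+o(1)$, evaluated at the parameter $\sin^2\theta_1$.
This is negative for small $\varepsilon$.
So $\int_0^\ell\cos\Psi\,ds=0$ for some intermediate $\omega_0$, and there the curve is closed.

It remains to show that this curve is not an elastica.
The function $\Psi$ attains its maximum on $\TT$ only at the initial point, and one $m_j$ equals $1$.
So $\ell$ is the least period of $\Psi$.
Closedness forces $\sum_j|J_{2j}|\ge\pi/2$, and we may assume $\sum_{j\ge1}|J_{2j}|<\pi/4$.
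Then $\Psi$ has the sign of $\varphi_0$ whenever $\varphi_0=\pm\theta_1$.
As $m_0=g$, the function $\Psi$ has at least $2g$ zeros in its least period.
The tangential angle of Euler's figure-eight takes each value at most twice in its least period, and that of the circle is unbounded.
\end{proof}

Next we show that periodic orbits of high genus can follow a prescribed angle.

\begin{proposition}\label{pr:approx}
There is an absolute constant $C$ with the following property.
Let $\Psi_1:[0,1]\to(-\pi,\pi)$ be continuous with $\Psi_1(0)=\Psi_1(1)=0$.
Let $\chi_v$, for $v$ in a closed disc, be a continuous family of increasing homeomorphisms of $[0,1]$ fixing $1/2$.
For every small $\varepsilon>0$ and every sufficiently large even $g$, there are a modulus, a number $\ell>0$, and $\ell$-periodic orbits of (\ref{eq:ODE}) depending continuously on $v$, such that
$$
|\Psi^v(\ell\tau)-\Psi_1(\chi_v^{-1}(\tau))|\le C\varepsilon\qquad(0\le\tau\le1).
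$$
If $\Psi_1(1/2)=0$, the same holds for every sufficiently large odd $g$.
\end{proposition}

\begin{proof}
All constants implied by $O(\varepsilon)$ are absolute.

\emph{Step 1: the target.}
Put $\theta_2=\varepsilon$ and
$$
u'(\varphi)=\frac{\sin\varphi}{\sqrt{(\sin^2\varphi-\sin^2\theta_1)(\sin^2\varphi-\sin^2\theta_2)}} ,
$$
where $\theta_1<\theta_2$ is so small that $2\int_{J_0}|u'|\,d\varphi<\varepsilon$.
On $[\theta_2,\pi-\theta_2]$ let $u=\int_{\pi/2}^\varphi u'\,d\varphi$.
Since $u'\ge1$ there, the odd function $w=u^{-1}-\pi/2$ is $1$-Lipschitz.
Put $f=-u(\pi/2+\Psi_1/2)$; for odd $g$, reverse the sign of $f$ on $[1/2,1]$.
Then $f$ is continuous and vanishes at $0$ and $1$.

For every large $M$ there are two lists $t^\pm_1,\dots,t^\pm_M$ in $(0,1)$, each with distinct entries, such that
\begin{equation}
|f-\varepsilon(n_M^--n_M^+)|\le2\varepsilon,\qquad n_l^\pm(\tau):=\#\{i\le l\ |\ t_i^\pm<\tau\}.
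\label{eq:stairs}
\end{equation}
Indeed, approximate $f$ by a step function with jumps $\pm\varepsilon$ which vanishes at both ends.
To increase $M$, add the same new entry to both lists.
We now replace $\Psi_1$, $f$, $t_l^\pm$ by $\Psi_1\circ\chi_v^{-1}$, $f\circ\chi_v^{-1}$, $\chi_v(t^\pm_l)$, which preserves (\ref{eq:stairs}), and we omit $v$ from the notation.

\emph{Step 2: the modulus.}
Let $g=2M+2$ or $g=2M+3$.
Choose $\alpha_1>\dots>\alpha_M>\theta_2$ with
\begin{equation}
\varepsilon<2(u(\alpha_l)-u(\theta_2))<\varepsilon+\varepsilon/M .
\label{eq:alpha}
\end{equation}
Then $\alpha_1<2\varepsilon$.
Let $\cA$ consist of the $\alpha_l$, the $\pi-\alpha_l$, and, for odd $g$, the point $\pi/2$.
Take the $g-2$ arcs $J_3,J_5,\dots,J_{2g-3}$ to be $[\alpha-\delta_\alpha,\alpha+\delta_\alpha]$ for $\alpha\in\cA$, with $\delta_{\pi-\alpha}=\delta_\alpha$.

For every small $\delta>0$ we can choose the $\delta_\alpha\in(0,\delta]$ and an integer $n$ so that $n\omega_a=\omega_1$ for all odd $a$ with $3\le a\le g$.
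To see this, use (\ref{eq:bounds}).
The frequency $\omega_1$ lies between positive constants.
For large $n$, the difference $n\omega_a-\omega_1$ is positive whenever $J_a$ has half-length $\delta$.
For small $\delta'$, it is then negative whenever $J_a$ has half-length $\delta'$.
The Poincar\'e-Miranda theorem gives a common zero of these differences with all $\delta_\alpha\in[\delta',\delta]$.

With $\ell=\pi n/\omega_1$, all orbits are $\ell$-periodic by Lemma \ref{lm:wind}.
Put $\tau=s/\ell$.
From now on $o(1)$ refers to $\delta\to0$, with $\varepsilon$, $\theta_1$, $M$ and the $\alpha_l$ fixed.

For $0\le l\le M$ let $\Gamma_l^+=\gamma_{2(M+1-l)}$, and let $\Gamma_l^-$ be its mirror image.
The short arc at $\alpha_l$ has $\Gamma_l^+$ on its left and $\Gamma_{l-1}^+$ on its right.
We call $\Gamma_0^\pm$ the large ovals; they coincide when $g$ is even.
The arcs of all other ovals have total length $O(\varepsilon)$.

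On $\Gamma_l^\pm$ use the coordinate $x_l^\pm$, lifted to $\RR$, for which $\varphi$ equals the midpoint of the arc $\pm$ its half-length times $\cos2\pi x_l^\pm$.
Let $x_l^+$ increase along the orientation of the oval, and $x_l^-$ against it.
By Lemma \ref{lm:wind}, $x_l^\pm$ increases in one period by $l$ for even $g$, and by $l+1$ for odd $g$.
For even $g$ we have $x_0^-=\frac12-x_0^+$, and we start from $x_0^\pm=\frac14$.
For odd $g$ we start from $x_0^\pm=0$.
The initial point on $\gamma_0$ is fixed arbitrarily.

\emph{Step 3: counting turns.}
Let $\Pi=\prod_{\alpha\in\cA}\sin(\varphi-\alpha)$, an even function of $\varphi$.
On the ovals,
$$
F=(\sin^2\varphi-\sin^2\theta_1)(\sin^2\varphi-\sin^2\theta_2)\prod_{\alpha\in\cA}\bigl(\sin^2(\varphi-\alpha)-\sin^2\delta_\alpha\bigr).
$$
For $\alpha\in\cA$ let $T_\alpha=(\sin^2\varphi-b)\Pi/\sin(\varphi-\alpha)\in\cT$.
Here $b\in(0,\sin^2\theta_1)$ is chosen so that $T_\alpha d\varphi/K$ has period zero on $\gamma_0$.
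This form has no zeros on the other ovals, and it has opposite signs on the two oriented ovals next to $\alpha$.
On each of these two, its total variation is $c\log(1/\delta_\alpha)+O(1)$ with the same $c>0$, which is bounded away from zero.
Outside any fixed neighbourhood of $\alpha$, its total variation on the ovals is bounded, because $T_\alpha$ vanishes at the other points of $\cA$.
Let $\zeta_\alpha$ be this form divided by $c\log(1/\delta_\alpha)$, with the sign which makes it positive on the oval to the left of $\alpha$.

We treat the side $+$ and omit the superscript; the side $-$ is its mirror image.
Let $G_l(x_l)$ be the primitive of $\zeta_{\alpha_l}$ on $\Gamma_l$ with $G_l(\frac14)=0$.
Let $H_l(x_{l-1})$ be the primitive of $-\zeta_{\alpha_l}$ on $\Gamma_{l-1}$ with $H_l(0)=0$.
Both are strictly increasing.
As $\delta\to0$, we have $G_l(x)\to\lfloor x\rfloor$ and $H_l(x)\to\lfloor x+\frac12\rfloor$ away from the jumps of the limits.
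For $l\ge1$ define the initial value $x_l(0)\in(-\frac14,\frac14)$ by $G_l(x_l(0))=-t_l$.
It depends continuously on $v$.

The Abel sum of $\zeta_{\alpha_l}$ is linear in $\tau$.
Its slope is the sum of the periods weighted by the winding numbers.
This is $1+o(1)$, because the only unbounded winding number belongs to $\gamma_0$, where the period is zero.
Hence
\begin{equation}
G_l(x_l)-H_l(x_{l-1})=\tau-t_l+o(1)\bigl(1+\max_{i,\pm}|x_i^\pm|\bigr).
\label{eq:count}
\end{equation}
We work on the largest initial interval of $[0,1]$ on which $|x_0^\pm|\le3$; Step 5 will show that it is all of $[0,1]$.
On it, (\ref{eq:count}) shows that all $x_l^\pm$ are bounded as $\delta\to0$.
We claim that for small $\delta$, uniformly in $\tau$ and $v$,
\begin{equation}
|x_l-x_0-n_l(\tau)|\le3\qquad(1\le l\le M).
\label{eq:turns}
\end{equation}

It suffices to check this along sequences $\delta\to0$ on which $\tau$, $v$, the $x_l$, the $G_l(x_l)$ and the $H_l(x_{l-1})$ converge.
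We pass to the limits.
Suppose that $H_l\in[A,B]$ with integers $A,B$.
By (\ref{eq:count}), $G_l\in(A'-1,B')$, where
$$
(A',B')=(A,B),\quad(A,B+1),\quad(A+1,B+1)
$$
for $\tau<t_l$, $\tau=t_l$, $\tau>t_l$ respectively.
By monotonicity $x_l\in[A'-\frac14,B'+\frac14]$, and then $H_{l+1}\in[A',B']$ if $l<M$.
We may start this induction with $A=\lfloor x_0\rfloor$ and $B=A+1$.
The case $\tau=t_l$ occurs for at most one $l$.
So the left side of (\ref{eq:turns}) has upper limit at most $9/4$, which proves the claim.

\emph{Step 4: a conserved Abel sum.}
The function $\Pi\sin\varphi\in\cT$ is odd.
By (\ref{eq:Abel}), the Abel sum of $\eta=\pm\Pi\sin\varphi\,d\varphi/K$ is therefore constant.
Both $\Pi$ and the orientation change sign across each short arc.
So we may choose the sign for which $\eta$ is positive on all ovals other than $\gamma_0$.
On each oval the density of $|\eta|$ tends to $|u'|$ in $L^1$.

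On $\gamma_0$ the form $\eta$ has period zero, so this oval contributes $O(\varepsilon)$ to the Abel sum.
Let $A_l$ be the period of $\eta$ on $\Gamma_l^\pm$.
For $i\ge1$ we have $A_i+\dots+A_M\to2(u(\alpha_i)-u(\theta_2))$.
By (\ref{eq:turns}) and (\ref{eq:alpha}), the ovals $\Gamma_1^\pm,\dots,\Gamma_M^\pm$ contribute
$$
\pm\sum_{l=1}^MA_ln_l^\pm(\tau)+O(\varepsilon)=\pm\varepsilon n_M^\pm(\tau)+O(\varepsilon)
$$
between the times $0$ and $\tau$.
By (\ref{eq:stairs}), the contribution $Y(\tau)$ of the large ovals thus satisfies
\begin{equation}
Y(\tau)=f(\tau)+O(\varepsilon).
\label{eq:large}
\end{equation}

\emph{Step 5: the large ovals.}
Let $g$ be even, and let $\varphi$ be the angle of the point on the large oval.
As long as $0\le x_0^+\le\frac12$, we have $Y=-u(\varphi)+o(1)$.
So (\ref{eq:large}) gives $2\varphi-\pi=\Psi_1+O(\varepsilon)$.
Since $\max|\Psi_1|<\pi$ and $\varepsilon$ is small, the point never reaches an end of its arc.
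The estimate therefore holds on all of $[0,1]$.
As $\Psi=2\varphi-\pi+O(\varepsilon)$, the even case is proved.

Let $g$ be odd.
Again we pass to limits along sequences.
The primitives of $\pm\eta$ on $\Gamma_0^\pm$ tend to one continuous increasing function $z(x)$ with $z(0)=0$ and $z(x+1)=z(x)+2L$, where $L=-u(\alpha_1)$.
Put $z^\pm=z(x_0^\pm)$ and $\langle z\rangle=\operatorname{dist}(z,2L\ZZ)$.
Then
\begin{equation}
Y=z^+-z^-,\qquad \Psi=2w(\langle z^-\rangle)-2w(\langle z^+\rangle)+O(\varepsilon).
\label{eq:oddPsi}
\end{equation}
Since $u'\ge1$, we have $L-|f|\ge(\pi-\max|\Psi_1|)/2-2\varepsilon$.
So (\ref{eq:large}) gives $|Y|<L$ for small $\varepsilon$, and hence $|x_0^+-x_0^-|<1$.

The form $\zeta_{\pi/2}$ gives one more relation, in the same way as (\ref{eq:count}):
$$
G(x_0^+)+G(x_0^-)=2\tau+o(1).
$$
Here $G$ is increasing, $G(0)=0$, and $G(x)\to\lfloor x\rfloor+\frac12$ for $x\notin\ZZ$.
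Together with $|x_0^+-x_0^-|<1$, this gives $-1\le x_0^\pm\le2$ in the limit.
So the bound $|x_0^\pm|\le3$ is never reached, and all our estimates hold on $[0,1]$.
There are three cases for the limit of $\tau$.

If $0<\tau<\frac12$, then $\min(x_0^+,x_0^-)=0$.
Indeed, a negative minimum would give $2\tau\le0$, and a positive one would give $2\tau\ge1$.
So (\ref{eq:oddPsi}) gives $\Psi=-2w(Y)+O(\varepsilon)$.

If $\frac12<\tau<1$, then $\max(x_0^+,x_0^-)=1$ for the same reason, and $\Psi=2w(Y)+O(\varepsilon)$.

If $\tau\in\{0,\frac12,1\}$, then $f=0$, so $Y=O(\varepsilon)$ and $\Psi=O(\varepsilon)$.

By (\ref{eq:large}) and the definition of $f$, we have $\Psi=\Psi_1+O(\varepsilon)$ in all three cases.
\end{proof}

To compare shapes, we allow rotations and translations, and rescale a closed FGMKdV curve to length one.

\begin{theorem}\label{th:shape}
Let $Z_0:\RR/\ZZ\to\CC$ be a closed $C^1$ curve of unit speed, with continuous tangential angle $\Psi_0:\RR\to\RR$.
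\begin{enumerate}
\item $Z_0$ is a $C^1$ limit of closed FGMKdV curves if and only if
$$
\sup\Psi_0-\inf\Psi_0\le2\pi .
$$
In that case every $C^1$ neighbourhood of $Z_0$ contains closed FGMKdV curves of every sufficiently large even genus.
\item Suppose that $\Psi_0(\tau_0)=\Psi_0(\tau_0+\frac12)$ and $|\Psi_0-\Psi_0(\tau_0)|\le\pi$ for some $\tau_0$.
Then every $C^1$ neighbourhood of $Z_0$ also contains closed FGMKdV curves of every sufficiently large odd genus.
\end{enumerate}
\end{theorem}

\begin{proof}
The condition in (1) is necessary by (\ref{eq:range}).
Conversely, a bounded $\Psi_0$ is periodic.
After a rotation we have $|\Psi_0|\le\pi$.
The function $\Psi_0$ has a zero, since otherwise $\int_0^1\sin\Psi_0\,d\tau=0$ would force it to be constant.
So we may assume $\Psi_0(0)=0$.
In case (2) we may assume that $\Psi_0(\frac12)=0$ as well.

Let $\bt=\ee^{\ii\Psi_0}\in\RR^2$.
Let $\bt^\circ$ be $\bt$ minus its mean on each of the two halves of $[0,1]$.
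For $v\in\RR^2$ with $|v|\le\rho\le\frac14$ put
$$
\chi_v(\tau)=\int_0^\tau(1+v\cdot\bt^\circ)\,d\tau .
$$
These are increasing homeomorphisms of $[0,1]$ fixing $\frac12$.
Since $Z_0$ is closed,
$$
\int_0^1\bt\circ\chi_v^{-1}\,d\tau=Bv,\qquad B=\int_0^1\bt^\circ\otimes\bt^\circ\,d\tau .
$$
The matrix $B$ is positive definite.
Otherwise $v\cdot\bt$ would be constant on each half for some $v\ne0$.
It would then vanish by continuity and closedness, and $\bt$ would be constant.

Fix $\rho$ so small that all $\Psi_0\circ\chi_v^{-1}$ are as close to $\Psi_0$ as required.
Apply Proposition \ref{pr:approx} to $\Psi_1=(1-\varepsilon_1)\Psi_0$, with $\varepsilon_1$ small and then $\varepsilon$ small.
The continuous map $\Phi(v)=\int_0^1\ee^{\ii\Psi^v(\ell\tau)}d\tau$ satisfies $|\Phi(v)-Bv|\le\pi\varepsilon_1+C\varepsilon$.
So $v\mapsto v-B^{-1}\Phi(v)$ maps the disc $|v|\le\rho$ into itself, and by Brouwer's theorem $\Phi$ has a zero.
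The corresponding curve is closed, and its tangential angle is uniformly close to $\Psi_0$.
\end{proof}

\begin{remark}
Part (2) applies whenever $|\Psi_0|\le\pi$ and $\Psi_0(\tau+\frac12)=-\Psi_0(\tau)$.
Examples are Euler's figure-eight and Bernoulli's lemniscate.
Having exactly one double point, which is transversal, is an open condition in $C^1$.
So in every sufficiently large genus there are closed FGMKdV figure-eights with a single double point which are not Euler's.
On the other hand, by (\ref{eq:range}) every closed FGMKdV curve has rotation number zero, so none is simple.
\end{remark}

\section{Discussion and Conclusion}

The Jacobian of each curve (\ref{eq:X}) contains two real loci, and their closed curves behave quite differently.
On $\cU_\RR$ the gauge field is constant and closedness depends on the modulus alone.
The admissible moduli are isolated for each frequency vector, and Theorem \ref{th:class} lists all of them.
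This answers, within the family (\ref{eq:X}), the problem of a constant gauge field posed in \cite{M3}.
On the torus $\TT$ closedness also depends on the initial point.
Theorem \ref{th:odd} proves the existence which the computations in \cite{M3,Mg,MN} suggested, and Theorem \ref{th:shape} shows that (\ref{eq:range}) is the only restriction on the limiting shapes.

\bigskip

We end with the limits of these results.
As in \cite{M3}, the gauged curves are closed at one value of $t$, and we make no claim about other values.
Theorem \ref{th:odd} does not certify the particular numerical examples in the cited papers.
Theorem \ref{th:shape} controls the tangent but not the curvature, and for odd genus alone it gives a sufficient condition only.
The moduli with $k_g<1$ and the configurations with two points on one oval, both considered in \cite{MN}, are not covered.

\end{document}
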